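\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\ock}{\omega_1^{\mathrm{ck}}}
\newcommand{\KB}{\mathrm{KB}}
\newcommand{\dd}{\mathbf d}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\rt}{\langle\rangle}

\title{Jump completeness and highness for isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Turing degree which uniformly computes a jump structure on every computable linear order that carries one is uniformly high for isomorphism. This answers questions of Calvert, Franklin, and Turetsky, and it remains true if the orders are confined to any $\Sigma^1_1$ class containing the well-orders. We then assign to each computable tree a single computable linear order which carries a jump structure exactly when the tree has a path, and all of whose jump structures compute a path. Consequences for index sets and Weihrauch degrees follow.
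\end{abstract}

\maketitle

The Turing jump can be iterated along any computable well-order, and Harrison \cite{har68} showed that it can also be iterated along certain ill-founded orders. Calvert, Franklin, and Turetsky \cite{cft23} studied the oracles that find such iterations, and compared them with the oracles that find isomorphisms between computable structures. We prove that, for uniform computation, these are the same oracles.

Our general reference for hyperarithmetic theory is Sacks \cite{sacks}. Trees are nonempty subtrees of $\omega^{<\omega}$, paths are infinite, and $L_e$ is the computable linear order with index $e$, if there is one. For a linear order $L$ and $X\subseteq L\times\omega$, we put $X_a=\{n:(a,n)\in X\}$ and $X_{<a}=\{(b,n)\in X: b<_La\}$.

\begin{definition}
A \define{jump structure} (or jump hierarchy) on $L$ is a set $X\subseteq L\times\omega$ such that $X_a=(X_{<a})'$ for every $a\in L$. A \define{Harrison order} is a computable linear order of type $\ock\cdot(1+\eta)$ with no hyperarithmetic descending sequence.
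\end{definition}

\begin{remark}
One may instead take jumps at successor points and joins at limit points. Section~\ref{sub:conv} shows that our characterization is the same under that convention.
\end{remark}

The highness notions we need all have the following form.

\begin{definition}
A \define{problem} is a sequence $(P_i)_{i\in\omega}$ of subsets of $\omega^\omega$. A degree $\dd$ \define{solves it uniformly} if there are $D\in\dd$ and a total computable $f$ such that $\Phi^D_{f(i)}\in P_i$ whenever $P_i\neq\emptyset$. We call $\dd$
\begin{enumerate}
\item \define{jump complete} if it does so when $P_i$ is the set of jump structures on $L_i$;
\item \define{uniformly high for descending sequences} if it does so when $P_i$ is the set of descending sequences in $L_i$;
\item \define{uniformly high for paths} if it does so when $P_i$ is the set of paths through the computable tree with index $i$;
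\item \define{uniformly high for isomorphism} if it does so when $P_{\langle i,j\rangle}$ is the set of isomorphisms between the computable structures with indices $i$ and $j$.
\end{enumerate}
If an index does not describe an object of the right kind, the corresponding set is empty.
\end{definition}

Calvert, Franklin, and Turetsky ask whether there is a jump complete degree which is not uniformly high for isomorphism, and whether there is one which is not uniformly high for descending sequences \cite[Questions 7.1 and 7.2]{cft23}. We answer both questions negatively, by showing that a jump complete degree uniformly solves every $\Sigma^1_1$ problem. Their Question 7.3 asks the same about Scott completeness, a notion concerning back-and-forth relations. Our theorem gives a negative answer for any formulation of that notion in which being a correct output is a $\Sigma^1_1$ condition. The usual recursive clauses for back-and-forth relations along a linear order are of this kind, since they are arithmetical.

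The closest earlier result is Harrington's theorem that the set of $e$ for which $L_e$ carries a jump structure is $\Sigma^1_1$-complete; see Goh \cite{goh} for a proof. That theorem transfers the \emph{existence} of a path to the existence of a jump structure. For highness we must recover the path itself, from a jump structure over which we have no control. Ill-foundedness of the order does not suffice for this: even computing tight descending sequences in all ill-founded computable orders does not imply highness for isomorphism \cite[Proposition 7.3]{cft25}. We build orders on which every jump structure must name a prescribed winner of a game, and we choose the game by the recursion theorem. The self-reference is modeled on Rosser's comparison of witnesses \cite{rosser}, with ranks of trees in place of lengths of proofs.

In Section~\ref{sec:high} we characterize the jump complete degrees (Theorem~\ref{thm:main}). The proof codes a tree into two orders, both of which can be placed in any given $\Sigma^1_1$ class containing the well-orders (Theorem~\ref{thm:two}). In Section~\ref{sec:one} we code a tree into one order, which is a well-order exactly when the tree has a hyperarithmetic path (Theorem~\ref{thm:one}). Section~\ref{sec:appl} treats index sets, isomorphisms, and Weihrauch degrees.

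\section{Highness for jump structures}\label{sec:high}

This section is devoted to the following characterization. Call $Q\subseteq\omega$ \define{ample} if it is $\Sigma^1_1$ and contains every index of a computable well-order.

\begin{theorem}\label{thm:main}
For a degree $\dd$, the following are equivalent.
\begin{enumerate}
\item $\dd$ is jump complete.
\item For some ample $Q$, the degree $\dd$ uniformly computes a jump structure on $L_e$ for those $e\in Q$ such that $L_e$ is a Harrison order carrying one.
\item $\dd$ is uniformly high for paths.
\item $\dd$ uniformly solves every problem $(P_i)$ for which the relation $x\in P_i$ is $\Sigma^1_1$.
\item $\dd$ is uniformly high for isomorphism.
\end{enumerate}
In particular, every jump complete degree is uniformly high for descending sequences.
\end{theorem}

All the work lies in the implication from (2) to (3). We first dispose of the rest. The connection between paths and isomorphisms is from \cite{cft23}, and the coding below goes back to Morozov \cite{morozov}.

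\begin{lemma}\label{lem:easy}
In Theorem~\ref{thm:main}, $(3)\Rightarrow(4)\Rightarrow(1)\Rightarrow(2)$ and $(4)\Rightarrow(5)\Rightarrow(3)$.
\end{lemma}
\begin{proof}
By Kleene's normal form, the sets $P_i$ in (4) are the projections of the sets of paths through uniformly computable trees, so (3) implies (4). Being a jump structure, an isomorphism, or a descending sequence is arithmetical, so (4) implies (1), (5), and the last sentence of the theorem. For $(1)\Rightarrow(2)$, take $Q=\omega$.

For $(5)\Rightarrow(3)$, let $T$ be a computable tree. Consider the set of pairs $(n,u)$ with $u$ a finite subset of $T\cap\omega^n$. For each $n$, add a predicate for the pairs with first coordinate $n$. For each $\sigma\in\omega^{<\omega}$, add a unary function which sends $(|\sigma|,u)$ to $(|\sigma|,u\mathbin{\triangle}\{\sigma\})$ if $\sigma\in T$, and is otherwise the identity. Add a function which fixes each $(0,u)$ and sends $(n+1,u)$ to $(n,u^-)$, where $u^-$ is the set of nodes with an odd number of children in $u$. Obtain $\A$ by naming $(0,\emptyset)$ with a constant, and $\B$ by naming $(0,\{\rt\})$ instead.

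The isomorphisms $\A\to\B$ are exactly the maps $(n,u)\mapsto(n,u\mathbin{\triangle}u_n)$ with $u_0=\{\rt\}$ and $u_{n+1}^-=u_n$ for all $n$. A path through $T$ gives such a sequence, consisting of singletons. Conversely, in any such sequence every node of $u_n$ has a child in $u_{n+1}$, so every isomorphism uniformly computes a path.
\end{proof}

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] A computable well-order carries exactly one jump structure, and it is hyperarithmetic.
\item[(F2)] If $X$ is a jump structure on $L$ and $b<_La$, then $X_{<a}$ and $(X_b)'$ are many-one reducible to $X_a$, by reductions that can be computed from $b$ alone.
\item[(F3)] From an index for a $\Pi^0_2$ class $P\subseteq2^\omega$ we can compute an index for a computable tree $\widehat P$ such that each member of $P$ uniformly computes a path through $\widehat P$, and each path through $\widehat P$ uniformly computes a member of $P$. (A path lists initial segments of a member that are long enough to contain the successive existential witnesses.)
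\item[(F4)] The Kleene--Brouwer order $\KB(T)$ is a well-order if and only if $T$ has no path. Children precede their parents in it, so the initial segments of a path form a descending sequence.
\end{enumerate}
We also need two classical theorems. Enderton and Putnam \cite{ep70} showed that if $A_{n+1}'\leq_TA_n$ for all $n$, then $A_0$ computes every hyperarithmetic set. Harrison \cite{har68} showed that an ill-founded computable linear order with no hyperarithmetic descending sequence has type $\ock\cdot(1+\eta)+\alpha$ for some $\alpha<\ock$.

\subsection{Games and evaluations}

We view a tree as a game in which two players alternately choose a child of the current node, and a player who cannot move loses.

\begin{definition}
An \define{evaluation} of a tree $G$ is a function $W\colon G\to\{0,1\}$ such that, for each $p\in G$,
\[ W(p)=1\iff p\text{ has a child $q\in G$ with }W(q)=0.\]
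Its \define{value} is $W(\rt)$.
\end{definition}

By recursion on rank, a well-founded tree has exactly one evaluation, and we refer to its value as the value of the tree. An ill-founded tree may have several evaluations.

For trees $S_0$ and $S_1$, let $G(S_0,S_1)$ be the tree of all strings whose entries in even positions form a node of $S_0$ and whose entries in odd positions form a node of $S_1$. Thus player $v$ builds a branch of $S_v$, and player $0$ moves first. This tree has a path if and only if both $S_0$ and $S_1$ do.

\begin{lemma}\label{lem:game}
Let $G$ be a computable tree.
\begin{enumerate}
\item Two evaluations of $G$ with different values uniformly compute a path through $G$.
\item Suppose $G=G(S_0,S_1)$, $W$ is an evaluation of value $v$, and $f$ is a path through $S_v$. Then $W\oplus f$ uniformly computes a path through $G$. Consequently, if $G$ is well-founded with value $v$, then $S_v$ has no path.
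\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose $W(p)=1$ and $V(p)=0$ for two evaluations $W$ and $V$. Search for a child $q$ of $p$ with $W(q)=0$. Since $V(p)=0$, we have $V(q)=1$. So the evaluations also disagree at $q$, and we can continue forever, starting from the root.

For (2), we build a path along which player $v$ follows $f$. We maintain that $W(p)=0$ when player $v$ is to move at $p$, and that $W(p)=1$ when the other player is to move. This holds at the root. If player $v$ is to move, the next entry of $f$ gives a child $q\in G$, and $W(q)=1$ because $W(p)=0$. If the other player is to move, we search for a child $q$ with $W(q)=0$.
\end{proof}

\subsection{Prescribing the winner}

The next two lemmas use the recursion theorem but no transfinite induction, so they hold on ill-founded orders.

\begin{lemma}\label{lem:eval}
Let $G$ be a computable tree, $L$ a computable linear order, and $\iota\colon G\to L$ a computable map with $\iota(q)<_L\iota(p)$ whenever $q$ is a child of $p$. We can uniformly find a computable function $n$ such that, for every jump structure $X$ on $L$, the characteristic function of $\{p\in G:n(p)\in X_{\iota(p)}\}$ is an evaluation of $G$.
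\end{lemma}
\begin{proof}
By the $s$-$m$-$n$ theorem and the recursion theorem, there is a total computable $n$ such that, for all $Z$ and $x$, the computation $\Phi^Z_{n(p)}(x)$ halts if and only if $p$ has a child $q\in G$ with $(\iota(q),n(q))\notin Z$. Take $Z=X_{<\iota(p)}$. Then $n(p)\in X_{\iota(p)}$ if and only if $p$ has a child $q$ with $n(q)\notin X_{\iota(q)}$.
\end{proof}

The second lemma is a special case of theorems of Steel \cite{steel} and Friedman \cite{friedman} on descending sequences of degrees. The proof we give is Yablo's paradox \cite{yablo}.

\begin{lemma}\label{lem:nodesc}
If $X$ is a jump structure on $L$ and $b\in L$, then $X_b$ computes no descending sequence of points above $b$.
\end{lemma}
\begin{proof}
Suppose $a_k=\Phi_d^{X_b}(k)$ is such a sequence. By the recursion theorem there is a total computable $m$ such that $\Phi^Z_{m(j)}(x)$ halts if and only if there are $k>j$ and $a$ with $\Phi_d^{Z_b}(k)=a$ and $(a,m(k))\notin Z$. Let $R_j$ be the statement $m(j)\in X_{a_j}$. The set $Z=X_{<a_j}$ agrees with $X$ on column $b$ and on column $a_k$ for every $k>j$. Therefore
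\[ R_j\iff (\exists k>j)\ \neg R_k.\]
If $R_j$ fails, then $R_k$ holds for all $k>j$. This makes $R_{j+1}$ both true and false. So every $R_j$ holds, and then the displayed equivalence fails for $j=0$.
\end{proof}

Now let $G$ be a computable tree and $v\in\{0,1\}$. The evaluations of $G$ with value $1-v$ form a $\Pi^0_2$ class. Let $E$ be the tree which (F3) assigns to this class, and define
\[ K=\KB(G)+1+\KB(E),\qquad L(G,v)=K\cdot\omega .\]
Number the copies of $K$ as $0,1,2,\dots$, and let $c_n$ be the displayed middle point of copy $n$. We choose the coding so that the numbers $c_n$ do not depend on $G$ or $v$. Fix a total computable function $\ell$ such that $\ell(d,v)$ is an index for $L(G,v)$ whenever $d$ is an index for a tree $G$.

\begin{lemma}\label{lem:order}
Let $L=L(G,v)$.
\begin{enumerate}
\item If $G$ is well-founded with value $v$, then $L$ is a well-order. If $G$ is well-founded with value $1-v$, then $L$ has a hyperarithmetic descending sequence.
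\item Every jump structure on $L$ computes an evaluation of $G$ with value $v$, uniformly in $v$ and an index for $G$.
\item If $G$ has a path and $X$ is a jump structure on $L$, then $X_{c_1}$ computes every hyperarithmetic set, and $L$ is a Harrison order.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $G$ is well-founded with value $v$, then neither $G$ nor $E$ has a path, so $L$ is a well-order. Suppose instead that the value is $1-v$. The evaluation of $G$ is hyperarithmetic, by (F1) and Lemma~\ref{lem:eval} applied to $\KB(G)$. It computes a path through $E$, and hence a descending sequence in $L$.

(2) Let $X$ be a jump structure on $L$. Apply Lemma~\ref{lem:eval} to the inclusion of $G$ into the $\KB(G)$ of copy $0$. The resulting evaluation $W$ is uniformly computable from $X_{<c_0}$, and so from $X_{c_0}$. If its value were $1-v$, then $W$ would compute a path through $E$. Then $X_{c_0}$ would compute a descending sequence in the $\KB(E)$ of copy $0$, which lies above $c_0$. This contradicts Lemma~\ref{lem:nodesc}.

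(3) A path through $G$ gives a descending sequence $c_1>a_0>a_1>\cdots$. By (F2), the theorem of Enderton and Putnam applies to $X_{c_1},X_{a_0},X_{a_1},\dots$, so $X_{c_1}$ computes every hyperarithmetic set. Copy $2$ of $K$ lies above $c_1$, so by Lemma~\ref{lem:nodesc}, $K$ has no hyperarithmetic descending sequence. Neither does $L$, because a descending sequence in $L$ eventually stays in one copy. By Harrison's theorem, $K$ has type $\ock\cdot(1+\eta)+\alpha$ with $\alpha<\ock$. Since $\alpha+\ock=\ock$ and $(1+\eta)\cdot\omega=1+\eta$, the order $L$ has type $\ock\cdot(1+\eta)$.
\end{proof}

\subsection{The fixed point}

We now choose a game for which each of the two winners can be prescribed. In it, player $v$ tries to exhibit a path through the given tree together with a witness that the order prescribing value $v$ has its index in $Q$.

\begin{theorem}\label{thm:two}
Let $Q$ be ample. From an index for a computable tree $T$ we can compute indices $e_0$ and $e_1$ of linear orders with the following properties.
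\begin{enumerate}
\item If $T$ has a path, then $e_0,e_1\in Q$, and $L_{e_0}$ and $L_{e_1}$ are Harrison orders that carry jump structures.
\item If $X^0$ and $X^1$ are jump structures on $L_{e_0}$ and $L_{e_1}$, then $X^0\oplus X^1$ computes a path through $T$, uniformly in the index for $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
The indices of orders carrying a jump structure form an ample set, by (F1). Intersecting $Q$ with this set, we may assume that $L_e$ carries a jump structure for each $e\in Q$. Fix uniformly computable trees $U_e$, for $e\in\omega$, such that $e\in Q$ if and only if $U_e$ has a path.

For every number $d$ and for $v\in\{0,1\}$, let
\[ S^d_v=T\times U_{\ell(d,v)},\]
the tree whose paths are the pairs of paths through the two factors. These are computable trees whether or not $d$ is an index for a tree, and an index for $G(S^d_0,S^d_1)$ can be computed from $d$ and the index for $T$. The recursion theorem with parameters therefore gives, uniformly in $T$, a number $d$ which is itself an index for
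\[ G=G(S_0^d,S_1^d).\]
Put $S_v=S^d_v$ and $e_v=\ell(d,v)$, so that $L_{e_v}=L(G,v)$.

For (1), suppose that $T$ has a path. Assume for a contradiction that $G$ is well-founded, and let $v$ be its value. By Lemma~\ref{lem:order}(1), $L_{e_v}$ is a well-order, so $e_v\in Q$. Then $S_v=T\times U_{e_v}$ has a path, contradicting Lemma~\ref{lem:game}(2). Thus $G$ has a path, and so do both $S_0$ and $S_1$. It follows that $e_0,e_1\in Q$. Both orders therefore carry jump structures, and they are Harrison orders by Lemma~\ref{lem:order}(3).

For (2), Lemma~\ref{lem:order}(2) shows that $X^v$ uniformly computes an evaluation of $G$ with value $v$. By Lemma~\ref{lem:game}(1), the two evaluations compute a path through $G$. The moves of player $0$ along it form a path through $T\times U_{e_0}$, whose first coordinate is a path through $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
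By Lemma~\ref{lem:easy}, it remains to prove $(2)\Rightarrow(3)$. Let $Q$ and $D\in\dd$ witness (2). Given an index for a tree $T$, compute $e_0$ and $e_1$ as in Theorem~\ref{thm:two}. If $T$ has a path, then by Theorem~\ref{thm:two}(1), $D$ uniformly computes jump structures on both orders. By Theorem~\ref{thm:two}(2), these uniformly compute a path through $T$.
\end{proof}

\subsection{Successor and limit clauses}\label{sub:conv}

Under the other usual convention, an order comes with its least point and with computable successor and limit labels. A \define{labeled jump structure} $Y$ has $Y_x=\emptyset$ at the least point, $Y_x=(Y_y)'$ when $x$ is the successor of $y$, and $Y_x=Y_{<x}$ at limit points. For a computable order $L$, the order $L^*=\omega+\omega\cdot L$ uniformly has such labels. If $L$ is a well-order or a Harrison order, then so is $L^*$. We write the points of $\omega\cdot L$ as $(a,j)$ with $a\in L$ and $j\in\omega$.

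\begin{lemma}\label{lem:conv}
Every labeled jump structure on $L^*$ uniformly computes a jump structure on $L$.
\end{lemma}
\begin{proof}
By the recursion theorem there is a total computable $k$ such that $\Phi^Z_{k(a,n)}(x)$ halts if and only if $n\in V'$, where
\[ V=\{(b,m): b<_La\text{ and }k(b,m)\in Z_{(b,1)}\}.\]
Given a labeled jump structure $Y$, let $X_a=\{n:k(a,n)\in Y_{(a,1)}\}$. The point $(a,0)$ is a limit, so $Y_{(a,1)}=Z'$ for $Z=Y_{<(a,0)}$. For this $Z$ we have $V=X_{<a}$. Hence $X_a=(X_{<a})'$.
\end{proof}

The set of $e$ such that $L_e^*$ carries a labeled jump structure is ample. By Lemma~\ref{lem:conv}, a degree which is jump complete in the labeled sense, even just for Harrison orders, satisfies condition (2) of Theorem~\ref{thm:main} for this set. Conversely, condition (4) implies jump completeness in the labeled sense. So the two conventions define the same degrees.

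\section{Jump structures on a single order}\label{sec:one}

If we do not prescribe an ample set, one order is enough, and its order type records how complicated the paths must be.

\begin{theorem}\label{thm:one}
From an index for a computable tree $T$ we can compute an index for a linear order $L_T$ with the following properties.
\begin{enumerate}
\item If $T$ has a hyperarithmetic path, then $L_T$ is a well-order.
\item If $T$ has a path but no hyperarithmetic path, then $L_T$ is a Harrison order that carries a jump structure.
\item If $T$ has no path, then $L_T$ has a hyperarithmetic descending sequence and carries no jump structure.
\item Every jump structure on $L_T$ computes a path through $T$, uniformly in the index for $T$.
\end{enumerate}
\end{theorem}

The idea is to let $T$ play against a tree whose paths are jump structures on $L_T$ itself. A jump structure then supplies both a strategy for the player in $T$ and a sequence of moves for the opponent.

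\begin{proof}
The statement that $\Phi^Z_k$ is not a path through $T$ is $\Sigma^0_2$ relative to $Z$, uniformly in $k$. Applying (F2) twice, we uniformly obtain a computable function $r$ such that, for every jump structure $X$ on any order of the form $L(G,v)$,
\[ r(k)\in X_{c_3}\iff \Phi_k^{X_{c_1}}\text{ is not a path through }T.\]
Call $X$ \define{silent} if $r(k)\in X_{c_3}$ for all $k$. For a jump structure on $L(G,v)$, this says that $X_{c_1}$ computes no path through $T$.

For every number $d$, let $P_d$ be the class of all $X$ such that $\ell(d,0)$ is an index for a linear order and $X$ is a silent jump structure on that order. This class is $\Pi^0_2$, uniformly in $d$ and $T$. By (F3) and the recursion theorem with parameters, we can uniformly find a number $d$ which is an index for the tree
\[ G=G(S,T),\qquad\text{where } S=\widehat{P_d}.\]
Let $L_T=L(G,0)$, with index $\ell(d,0)$. Then $P_d$ is the class of silent jump structures on $L_T$.

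\emph{Item 4.} Let $X$ be a jump structure on $L_T$. By (F2), we can use $X_{c_4}$ to decide whether $X$ is silent. If it is not, we search for $k$ with $r(k)\notin X_{c_3}$ and output the path $\Phi_k^{X_{c_1}}$. If it is, then $X\in P_d$, so $X$ uniformly computes a path $f$ through $S$. By Lemma~\ref{lem:order}(2), $X$ also computes an evaluation $W$ of $G$ with value $0$. By Lemma~\ref{lem:game}(2), $W\oplus f$ computes a path through $G$, and the moves of player $1$ form a path through $T$.

\emph{Items 1 and 2.} Suppose that $T$ has a path. There are two cases.

First, suppose that $G$ is well-founded. Then $S$ has no path. Since $T$ has a path, Lemma~\ref{lem:game}(2) shows that the value of $G$ is $0$. So $L_T$ is a well-order by Lemma~\ref{lem:order}(1). Its jump structure $X$ is hyperarithmetic, and it is not silent because $P_d$ is empty. Hence $X_{c_1}$ computes a path through $T$, and this path is hyperarithmetic.

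Second, suppose that $G$ has a path. Then so does $S$, and $L_T$ carries a silent jump structure $X$. By Lemma~\ref{lem:order}(3), $L_T$ is a Harrison order and $X_{c_1}$ computes every hyperarithmetic set. Since $X$ is silent, $T$ has no hyperarithmetic path.

Thus the first case occurs exactly when $T$ has a hyperarithmetic path, and both items follow.

\emph{Item 3.} Suppose that $T$ has no path. By item 4, $L_T$ carries no jump structure, so it is not a well-order. Since $G$ is well-founded, Lemma~\ref{lem:order}(1) shows that its value must be $1$, and that $L_T$ has a hyperarithmetic descending sequence.
\end{proof}

\section{Index sets and Weihrauch degrees}\label{sec:appl}

By Theorem~\ref{thm:one}, $T$ has a path if and only if $L_T$ carries a jump structure. This recovers Harrington's theorem on the index set, and item 4 adds that the reduction carries witnesses back to witnesses. For computable structures it takes the following form.

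\begin{corollary}\label{cor:iso}
From indices for computable structures $\A$ and $\B$ we can compute an index for a linear order $L$ such that
\begin{enumerate}
\item $L$ carries a jump structure if and only if $\A\cong\B$,
\item $L$ is a well-order if and only if $\A$ and $\B$ are hyperarithmetically isomorphic, and
\item every jump structure on $L$ uniformly computes an isomorphism $\A\to\B$.
\end{enumerate}
\end{corollary}
\begin{proof}
The graphs of the isomorphisms from $\A$ to $\B$ form a $\Pi^0_2$ class $P$. Apply Theorem~\ref{thm:one} to $\widehat P$.
\end{proof}

A \define{jump structure over $A$} is defined by the clause $X_a=(A\oplus X_{<a})'$. Let $\mathsf{JS}$ be the Weihrauch problem whose instances are the pairs $(L,A)$ such that $L$ carries a jump structure over $A$, and whose solutions are those jump structures. Let $\mathsf C_{\omega^\omega}$ be closed choice on Baire space, the problem of finding a path through an ill-founded tree.

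Transfinite recursion along well-orders has the strictly smaller Weihrauch degree of unique choice \cite{kmp}. The two-sided problem, in which a descending sequence is also accepted as an answer, does not compute $\mathsf C_{\omega^\omega}$ either \cite{goh}. The one-sided problem does.

\begin{corollary}
$\mathsf{JS}$ is Weihrauch equivalent to $\mathsf C_{\omega^\omega}$.
\end{corollary}
\begin{proof}
The solutions of $(L,A)$ form a $\Pi^0_2$ class relative to $L\oplus A$, so $\mathsf{JS}\leq_{\mathrm W}\mathsf C_{\omega^\omega}$ by (F3) relativized.

For the converse, let $T$ be any ill-founded tree, and relativize the proof of Theorem~\ref{thm:one} to $A=T$, using jump structures over $T$. Each machine in Lemmas~\ref{lem:eval} and~\ref{lem:nodesc} then has $T$ as part of its oracle, and the fixed points given by the relativized recursion theorem do not depend on the oracle. We obtain Turing functionals $\Gamma$ and $\Psi$, independent of $T$, such that the order $\Gamma^T$ carries a jump structure over $T$, and $\Psi^{T\oplus X}$ is a path through $T$ for each such structure $X$.
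\end{proof}

We do not know whether the advantages of Theorems~\ref{thm:two} and~\ref{thm:one} can be combined. The proof of Theorem~\ref{thm:one} uses the given jump structure as a path through $S$, and a jump structure need not compute a witness for membership in a prescribed ample set.

\begin{question}
Let $Q$ be ample. Can one pass effectively from an ill-founded computable tree $T$ to a single $e\in Q$ such that $L_e$ carries a jump structure and every jump structure on $L_e$ uniformly computes a path through $T$?
\end{question}

Theorem~\ref{thm:one} shows that the classes of jump structures on Harrison orders are cofinal among the Medvedev degrees of nonempty $\Sigma^1_1$ classes. It does not identify their degrees.

\begin{question}
Which Medvedev degrees contain the class of jump structures on some Harrison order?
\end{question}

\end{document}
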